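\documentclass[envcountsect,envcountsame,11pt]{llncs}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetAlgorithmName{Mechanism}{mechanism}{List of Mechanisms}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\Offer}{\mathsf{Offer}}

\begin{document}

\title{Budget Feasible Mechanisms for Submodular Valuations\\ on Matroid Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A buyer with a budget wants to procure a set that is independent in $k$ matroids, and every element is a selfish agent with a private cost. For additive valuations, Leonardi, Monaco, Sankowski and Zhang turned any $\alpha$-approximation algorithm into a truthful budget feasible mechanism with ratio $3\alpha+1$. We show that for large $k$ the budget and the incentives together cost only a lower order term, even when the valuation is an arbitrary non-negative submodular function. On any $k$-system, a blackbox that answers demand queries within a factor $\alpha$, in a weak sense, yields a deterministic, individually rational, truthful and budget feasible mechanism with ratio $\alpha+O(\sqrt{k})$. We then construct such blackboxes in polynomial time. For the intersection of $k$ matroids the resulting ratio is $(\frac12+\varepsilon)k+O(\varepsilon^{-2})$. Its leading constant matches the best one known for finding a largest common independent set with no values, no budget and no incentives. For general $k$-systems the ratio is $k+O(\sqrt{k})$, and a simpler mechanism achieves $k+5$ for monotone valuations, which is optimal up to an additive constant. All our mechanisms are descending clock auctions.
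\end{abstract}

\section{Introduction}

In a budget feasible procurement auction~\cite{singer}, a buyer purchases items or services from sellers whose costs are private. The payments must make it optimal for the sellers to tell the truth, and their sum must stay within a budget. Often the buyer cannot use an arbitrary set of sellers. A worker can take only one task, and teams that share a member cannot both be hired. Leonardi, Monaco, Sankowski and Zhang~\cite{lmsz} modeled such restrictions by matroids and their intersections. For additive valuations they obtained ratio $4$ on one matroid. On several matroids they obtained ratio $3\alpha+1$, where $\alpha$ is the ratio of a deterministic algorithm for the underlying optimization problem.

With many matroids the optimization problem is itself hard to approximate~\cite{lst}, so the natural question is how much {\em more} is lost because of the budget and the incentives. The question is most interesting for submodular valuations, the class for which budget feasible mechanisms were introduced. An additive valuation gives every seller a fixed weight, on which its price can be based. Under a submodular valuation, the contribution of a seller depends on the solution in which it appears, and a low offer that suits one solution may drive away a seller who is essential to another. To our knowledge, the best polynomial time mechanisms for this setting are those of Amanatidis, Kleer and Sch\"afer~\cite{aks}. They are randomized, and their ratios on $k$-systems (a class that contains the intersections of $k$ matroids) are $138(k+10)$ for monotone valuations and $410(k+6)$ in general.

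\medskip
\noindent{\bf Our Results.}
We show that no constant factor has to be lost as $k$ grows. All mechanisms below are deterministic, individually rational, truthful and budget feasible.

In Section~\ref{sec:systems} we give a polynomial time mechanism with ratio $k+5$ for monotone submodular valuations on $k$-systems. No polynomial time algorithm has a ratio below $k+\frac12$, even when all costs are zero~\cite{fhk17}.

Section~\ref{sec:blackbox} contains our main tool, a reduction from mechanisms to algorithms for all non-negative submodular valuations on $k$-systems. It takes an $\alpha$-approximation algorithm that can cope with linear prices (Definition~\ref{def:blackbox}) and returns a mechanism with ratio $\alpha+14\sqrt{k+1}+11$. The idea is to find prices that are high enough to keep most of the optimum in the auction, and low enough that {\em every} independent set costs only $O(\sqrt{k})$ budgets. At such prices the buyer can look for a good solution without asking the sellers anything further.

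In Section~\ref{sec:intersections} we construct the blackboxes and obtain our main result: for every fixed $\varepsilon>0$ there is a polynomial time mechanism with ratio
\[
\Big(\frac12+\varepsilon\Big)k+O(\varepsilon^{-2})
\]
for non-negative submodular valuations on the intersection of $k$ matroids. For comparison, the best ratio known for maximizing the {\em cardinality} of a common independent set is $k/2+\varepsilon$~\cite{lsv}. On general $k$-systems we get $k+O(\sqrt{k})$, with the optimal leading constant.

These results concern the dependence on $k$. We do not determine the best constants for small $k$. We also do not show that $k/2$ is optimal for matroid intersections, which is open even without costs.

\medskip
\noindent{\bf Related Work.}
Budget feasible mechanisms were introduced by Singer~\cite{singer}. For additive valuations without side constraints, see~\cite{cgl,gjlz}. Additive valuations on independence systems were studied in~\cite{lmsz} and by Amanatidis, Birmpas and Markakis~\cite{abm}. For submodular valuations without side constraints, Jalaly and Tardos~\cite{jt} gave a blackbox reduction with a multiplicative loss in the monotone case, and Balkanski et al.~\cite{bggst} gave deterministic polynomial time clock auctions. Han and Lu~\cite{hl} recently reached the deterministic ratios $3.796$ (monotone) and $9.765$ (non-monotone). Constant ratios are known for XOS and subadditive valuations~\cite{bcgl,ablmvz}. These mechanisms use exact demand queries, which are intractable under our constraints.

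We use several known techniques. Phases with a doubling target, in which the previous solution is set aside as a fallback, come from~\cite{bggst}. Growing disjoint solutions simultaneously to handle non-monotone functions comes from~\cite{aks,hccw,fhk20}. Admitting only elements whose marginal value exceeds a multiple of their cost is the density threshold of Badanidiyuru and Vondr\'ak~\cite{bv}.

The algorithm of Section~\ref{sec:intersections} belongs to a line of work that combines greedy selection with local search. It was started by Singer and Thiery~\cite{st25} for linear objectives. Feldman and Ward~\cite{fw} obtained $0.819k+o(k)$ for monotone and non-monotone submodular objectives, and we use an exchange lemma from these two papers. Closest to our algorithm is the ordered local search of Singer and Thiery~\cite{st26}, which also proceeds from heavy to light elements and makes only swaps with a large gain. We make no claim of priority for the ratio $k/2+o(k)$ as a purely algorithmic statement. Charging discarded elements to the gains of swaps is familiar from streaming algorithms~\cite{ck}.

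\section{Preliminaries}

\paragraph{Independence systems.}
Let $E$ be a set of $n$ elements and let $\cI\subseteq 2^E$ be closed under taking subsets. The members of $\cI$ are called {\em independent}, and we assume that all singletons are independent. We write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$. The pair $(E,\cI)$ is a {\em $k$-system} if, for every $X\subseteq E$, the sizes of any two maximal independent subsets of $X$ are within a factor $k$ of each other. Matroids are the $1$-systems, and an intersection of $k$ matroids is a $k$-system. We use the definition only through the following lemma.

\begin{lemma}\label{lem:block}
Let $P$ and $J$ be disjoint independent sets of a $k$-system. If $P+e\notin\cI$ for every $e\in J$, then $|J|\le k|P|$.
\end{lemma}
\begin{proof}
The set $P$ is a maximal independent subset of $P\cup J$, and $J$ is contained in another one. \qed
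\end{proof}

\paragraph{Valuations.}
The buyer has a submodular valuation $f:2^E\to\mathbb{R}_{\ge0}$ with $f(\emptyset)=0$. That is, the marginal value $f(e\mid S)=f(S+e)-f(S)$ of an element $e\notin S$ does not increase as $S$ grows. We assume that $f$ is monotone only where we say so. Mechanisms know $k$ and access $f$ and $\cI$ by value and independence queries. For a vector $x$ we write $x(S)=\sum_{e\in S}x_e$. We use three standard inequalities, in which $U_1,\dots,U_m$ are pairwise disjoint:
\begin{align}
f(X\cup Y)&\le f(X)+\sum_{e\in Y\setminus X}f(e\mid X),\label{eq:marginals}\\
f(X\cup Y)&\le f(X)+f(Y),\label{eq:subadd}\\
(m-1)f(X)&\le\sum_{i=1}^m f(X\cup U_i).\label{eq:disjoint}
\end{align}
For the last one, apply submodularity successively to $X\cup U_1\cup\dots\cup U_{i-1}$ and $X\cup U_i$, whose intersection is $X$, and then use $f\ge0$. We also use that, for $x\ge0$,
\begin{equation}\label{eq:layers}
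x(S)=\int_0^\infty|\{e\in S: x_e\ge\theta\}|\,d\theta .
\end{equation}

\paragraph{Budget Feasible Mechanisms.}
Each element $e$ has a private cost $c_e\ge0$ and declares a cost $d_e\ge0$. The buyer has a budget $b>0$. A mechanism selects an independent set of winners and pays $p_e$ to each winner $e$, whose utility is then $p_e-c_e$. The other elements receive nothing and have utility zero.

\paragraph{Individual Rationality:} every winner $e$ is paid at least $d_e$.

\paragraph{Truthfulness:} whatever the others declare, the declaration $d_e=c_e$ maximizes the utility of $e$.

\paragraph{Budget Feasibility:} the payments sum to at most $b$ for all declarations.

\paragraph{Competitiveness:}
Let $\OPT$ maximize $f$ among the independent sets $S$ with $d(S)\le b$. A mechanism is {\em $\rho$-competitive}, or has ratio $\rho$, if its winners always have value at least $f(\OPT)/\rho$.

\paragraph{Clock auctions.}
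Our mechanisms keep a price $p_e$ for every element, initially $b$. Elements with $d_e>b$ leave at once, and the others are {\em active}. After that, declarations are consulted only through the following operation on an active element:
\[
\Offer(e,x):\quad\text{set $p_e=\min\{p_e,x\}$; if now $d_e>p_e$, then $e$ leaves for good.}
\]
The winners are active at the end and are paid their current prices. Note that $d_e>x$ whenever $\Offer(e,x)$ makes $e$ leave. All ties are broken in a fixed order that does not depend on the declarations.

Throughout, $s$ is an initially active element of largest value, and $\nu=f(\{s\})$. Thus every marginal value of an active element is at most $\nu$. If no element is active or $\nu=0$, then the empty set is optimal and we return it. We ignore this case from now on. All elements of $\OPT$ are initially active.

\section{Mechanisms for $k$-Systems}\label{sec:systems}

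In this section $f$ is monotone. The mechanism holds an affordable independent set and tries to find one of twice the value. It does so by running the greedy algorithm on the other active elements and offering each chosen element a price proportional to its marginal value. If the attempt succeeds, the new set replaces the old one. Otherwise the mechanism stops.

Elements of $\OPT$ can be missed because they leave or because the constraint blocks them. Leaving is permanent, but the total loss it causes is a constant multiple of the final value. Blocking costs a factor $k$, but it is forgotten when a new phase begins. So this factor is paid only once.

\begin{algorithm}[ht]
$W_0=\{s\}$\;
\For{$t=1,2,\dots$}{
  $\tau=2f(W_{t-1})$ and $S=\emptyset$\;
  \While{$f(S)<\tau$ and some active $e\notin W_{t-1}\cup S$ has $S+e\in\cI$}{
    Choose such an $e$ with the largest marginal value, and set $\delta_e=f(e\mid S)$\;
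    $\Offer\big(e,\,b\delta_e/(\tau+\nu)\big)$\;
    If $e$ is still active, add it to $S$\;
  }
  \lIf{$f(S)<\tau$}{\KwRet{the more valuable of $W_{t-1}$ and $S$}}
  $W_t=S$\;
}
\caption{A clock auction for monotone submodular valuations on $k$-systems}
\label{mech:greedy}
\end{algorithm}

\begin{theorem}\label{thm:greedy}
For monotone submodular valuations on $k$-systems, Mechanism~\ref{mech:greedy} is deterministic, polynomial time, individually rational, truthful, budget feasible and $(k+5)$-competitive.
\end{theorem}

Let $T$ be the last phase, let $g_t=f(W_t)$, and let $g=g_{T-1}$. We have $g_0=\nu$ and $2g_{t-1}\le g_t\le n\nu$. Hence $T\le1+\log_2n$, and the mechanism runs in polynomial time. Summing $g_{t-1}\le g_t-g_{t-1}$ also gives
\begin{equation}\label{eq:geometric}
\sum_{t=0}^{T-1}g_t\le 2g-\nu .
\end{equation}

\subsection{Approximation}

Let $S$ be the set built in phase $T$. We first bound the contribution of the blocked elements.

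\begin{lemma}\label{lem:blocked}
Let $J$ be an independent set of elements that are active at the end and lie outside $W_{T-1}\cup S$. Then $\sum_{e\in J}f(e\mid S)\le kf(S)$.
\end{lemma}
\begin{proof}
Fix $\theta>0$. Let $S^\theta$ be the greedy set of phase $T$ at the first moment when no element available to the loop has marginal value at least $\theta$. This moment exists, because the last loop ends by running out of elements. Every $x\in S^\theta$ has $\delta_x\ge\theta$.

If $e\in J$ has $f(e\mid S)\ge\theta$, then $f(e\mid S^\theta)\ge\theta$, and so $S^\theta+e\notin\cI$. By Lemma~\ref{lem:block},
\[
|\{e\in J: f(e\mid S)\ge\theta\}|\le k|S^\theta|\le k\,|\{x\in S:\delta_x\ge\theta\}| .
\]
Integrate over $\theta$, and use~\eqref{eq:layers} and $\delta(S)=f(S)$. \qed
\end{proof}

\begin{lemma}
We have $f(\OPT)\le4g+(k+1)f(S)$. Hence Mechanism~\ref{mech:greedy} is $(k+5)$-competitive.
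\end{lemma}
\begin{proof}
Let $U=W_0\cup\dots\cup W_{T-1}\cup S$. By~\eqref{eq:subadd} and~\eqref{eq:geometric}, $f(U)\le2g-\nu+f(S)$. By monotonicity and~\eqref{eq:marginals},
\[
f(\OPT)\le f(U)+\sum_{e\in\OPT\setminus U}f(e\mid U).
\]
Suppose that $e\in\OPT\setminus U$ has left. The offer it refused was based on its marginal value with respect to a subset of $U$, in a phase with $\tau\le2g$. Therefore $f(e\mid U)\le(2g+\nu)d_e/b$. Since $d(\OPT)\le b$, these elements contribute at most $2g+\nu$ to the sum. The remaining ones contribute at most $kf(S)$ by Lemma~\ref{lem:blocked}. Adding the three bounds proves the inequality. The mechanism returns a set of value $\max\{g,f(S)\}$. \qed
\end{proof}

\subsection{Truthfulness}

The following is a standard property of clock auctions~\cite{ms}.

\begin{lemma}\label{lem:truthful}
Every deterministic clock auction, as described in the preliminaries, is truthful.
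\end{lemma}
\begin{proof}
Fix the declarations of all elements other than $e$. Let $p^*$ be the final price of $e$ in the run with $d_e=0$. Every declaration $d_e\le p^*$ produces the same run. With a declaration $d_e>p^*$, the run is the same until the price of $e$ is first below $d_e$, and then $e$ leaves. So either $e$ never wins, or it wins exactly when $d_e\le p^*$ and is then paid $p^*$. In both cases $d_e=c_e$ is optimal. \qed
\end{proof}

\subsection{Individual Rationality}

No offer is made to $W_{T-1}$ in phase $T$, and no offer is made to an element after it joins $S$ in that phase. Both sets are therefore active at the end, and an active element has $p_e\ge d_e$.

\subsection{Budget Feasibility}

The set $W_0$ costs $b$. In every phase the greedy set has value less than $\tau+\nu$, so its prices sum to at most $bf(S)/(\tau+\nu)\le b$. Prices never increase afterwards. This completes the proof of Theorem~\ref{thm:greedy}.

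\subsection{Remarks}\label{sec:remarks}

Feldman, Harshaw and Karbasi~\cite[Theorem~4]{fhk17} showed that, for any constant $\varepsilon>0$, no polynomial time algorithm in the oracle model maximizes a monotone submodular function over a $k$-extendible system within a factor $(1-e^{-1/k})^{-1}-\varepsilon$. These systems are $k$-systems, and $(1-e^{-1/k})^{-1}\ge k+\frac12$. A mechanism run on zero costs is such an algorithm. Hence the ratio in Theorem~\ref{thm:greedy} is within an additive $4.5$ of the best possible, for every $k$.

\section{Mechanisms from a Blackbox}\label{sec:blackbox}

From now on $f$ need not be monotone. To get below $k$ we have to replace the greedy algorithm by a better one, about whose inner workings we would like to assume nothing.

\begin{definition}\label{def:blackbox}
An {\em $\alpha$-blackbox} is a deterministic algorithm $\APX$ that, given $A\subseteq E$ and $q\in\mathbb{R}_{\ge0}^A$, returns an independent set $I\subseteq A$ such that
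\[
q(I)\le f(I)\qquad\text{and}\qquad \alpha f(I)\ge f(O)-2q(O)\quad\text{for every independent }O\subseteq A .
\]
\end{definition}

For $q=0$ this is an ordinary $\alpha$-approximation. The requirement is weaker than an $\alpha$-approximate demand query, which would maximize $f(I)-q(I)$ over the independent sets within a factor $\alpha$.

The mechanism keeps the phases of Mechanism~\ref{mech:greedy}, but the main role of the greedy algorithm is now to set prices. It builds two disjoint independent sets $P_1$ and $P_2$, and it prices an element $e$ outside them in proportion to
\[
\mu(e)=\max\{0,\ f(e\mid P_1),\ f(e\mid P_2)\},
\]
evaluated at the current $P_1$ and $P_2$. Using two sets lets us bound the value of the elements that leave without monotonicity. The offers are scaled down by a factor $\Lambda\ge1$. In units of the final value, the elements that leave then cost us $O(\Lambda)$, and the term $2q(O)$ in Definition~\ref{def:blackbox} costs $O(k/\Lambda)$. We balance the two by taking $\Lambda=\sqrt{k+1}$.

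\begin{algorithm}[ht]
$W_0=\{s\}$ and $\Lambda=\sqrt{k+1}$\;
\For{$t=1,2,\dots$}{
  $\tau=2f(W_{t-1})$ and $P_1=P_2=\emptyset$\;
  Call a pair $(e,i)$ {\em available} whenever $e$ is active, $e\notin W_{t-1}\cup P_1\cup P_2$, $P_i+e\in\cI$ and $f(e\mid P_i)=\mu(e)>0$\;
  \While{$\max\{f(P_1),f(P_2)\}<\tau$ and some pair is available}{
    Choose an available pair $(e,i)$ with the largest $\mu(e)$\;
    Set $q_e=\mu(e)/\Lambda$ and call $\Offer\big(e,\,bq_e/(\tau+\nu)\big)$\;
    If $e$ is still active, add it to $P_i$\;
  }
  \eIf{$f(P_i)\ge\tau$ for some $i$}{
    $X=P_i$\;
  }{
    For each active $e\notin W_{t-1}\cup P_1\cup P_2$, set $q_e=\mu(e)/\Lambda$ and call $\Offer\big(e,\,bq_e/(\tau+\nu)\big)$\;
    Let $A$ be the set of active elements outside $W_{t-1}$, and let $I=\APX(A,q)$\;
    \lIf{$f(I)<\tau$}{\KwRet{the more valuable of $W_{t-1}$ and $I$}}
    Starting from $X=\emptyset$, add an $e\in I\setminus X$ maximizing $f(e\mid X)-q_e$ until $f(X)\ge\tau$\label{line:prefix}\;
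  }
  While some $e\in X$ has $f(X-e)>f(X)$, delete it from $X$\label{line:prune}\;
  $W_t=X$\;
}
\caption{A clock auction for submodular valuations from a blackbox}
\label{mech:blackbox}
\end{algorithm}

\begin{theorem}\label{thm:blackbox}
For non-negative submodular valuations on $k$-systems, Mechanism~\ref{mech:blackbox} with an $\alpha$-blackbox is deterministic, individually rational, truthful, budget feasible and $(\alpha+14\sqrt{k+1}+11)$-competitive. It runs in polynomial time, apart from at most $1+\log_2n$ calls to the blackbox.
\end{theorem}

We define $T$, $g_t$ and $g$ as in Section~\ref{sec:systems}. Again $2g_{t-1}\le g_t\le n\nu$, which gives the running time and~\eqref{eq:geometric}. Unless stated otherwise, $P_1$, $P_2$, $q$, $A$ and $I$ refer to the end of phase $T$.

\subsection{Approximation}

Every element of $\OPT$ has left, or lies in $W_{T-1}$, or lies in $A$. We treat the three parts in this order.

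\begin{lemma}\label{lem:left}
The set $R$ of elements of $\OPT$ that leave satisfies $f(R)\le(10+6\Lambda)g$.
\end{lemma}
\begin{proof}
Let $R_t$ be the part of $R$ that leaves in phase $t$. Let $P_1^t$ and $P_2^t$ be the two greedy sets at the end of that phase, and note that they are disjoint from $R_t$. In this phase $\tau=2g_{t-1}$ and $\nu\le g_{t-1}$. Marginal values only decrease as the greedy sets grow, so each $e\in R_t$ satisfies
\[
f(e\mid P_i^t)\le\Lambda(\tau+\nu)\frac{d_e}{b}\le3\Lambda g\,\frac{d_e}{b}\qquad\text{for both }i=1,2.
\]
One of the two sets has value less than $\tau$, and the other has value less than $\tau+\nu$. By~\eqref{eq:disjoint} and~\eqref{eq:marginals},
\[
f(R_t)\le f(R_t\cup P_1^t)+f(R_t\cup P_2^t)\le5g_{t-1}+6\Lambda g\,\frac{d(R_t)}{b}.
\]
Sum over $t=1,\dots,T$, and use~\eqref{eq:subadd}, \eqref{eq:geometric} and $d(R)\le b$. \qed
\end{proof}

\begin{lemma}\label{lem:fallback}
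Every subset of $W_{T-1}$ has value at most $g$.
\end{lemma}
\begin{proof}
Write $W=W_{T-1}$. Every $e\in W$ has $f(e\mid W-e)\ge0$. This is clear for $W_0$ and is enforced by Line~\ref{line:prune} for the later sets. By submodularity, $f$ is monotone on the subsets of $W$. \qed
\end{proof}

The next lemma is the key to the reduction. It bounds the price of all independent sets at once.

\begin{lemma}\label{lem:prices}
Every independent set $J\subseteq A$ satisfies $q(J)\le4(k+1)g/\Lambda$.
\end{lemma}
\begin{proof}
Let $w_e=\Lambda q_e$ and $P=P_1\cup P_2$. For $e\in P_i$, the number $w_e$ is the marginal value with which $e$ was added. Hence $w(P)=f(P_1)+f(P_2)\le2\tau=4g$. It suffices to show that $w(J\setminus P)\le k\,w(P)$.

Fix $\theta>0$. Let $P_1^\theta$ and $P_2^\theta$ be the greedy sets at the first moment of phase $T$ when no available pair has $\mu(e)\ge\theta$. This moment exists, because the last loop ends by running out of pairs. Every element $x$ added before it has $w_x\ge\theta$.

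Consider $e\in J\setminus P$ with $w_e\ge\theta$. At that moment $e$ is active and, by submodularity, $\mu(e)\ge w_e\ge\theta$. Let $i$ be an index with $f(e\mid P_i^\theta)=\mu(e)$. The pair $(e,i)$ is not available, so $P_i^\theta+e\notin\cI$. We apply Lemma~\ref{lem:block} separately for $i=1$ and $i=2$, and get
\[
|\{e\in J\setminus P:w_e\ge\theta\}|\le k\big(|P_1^\theta|+|P_2^\theta|\big)\le k\,|\{x\in P:w_x\ge\theta\}| .
\]
Integrating over $\theta$ finishes the proof. \qed
\end{proof}

\begin{lemma}
Mechanism~\ref{mech:blackbox} is $(\alpha+14\sqrt{k+1}+11)$-competitive.
\end{lemma}
\begin{proof}
By Definition~\ref{def:blackbox} and Lemma~\ref{lem:prices}, $f(\OPT\cap A)\le\alpha f(I)+8(k+1)g/\Lambda$. Combining this with Lemmas~\ref{lem:left} and~\ref{lem:fallback} through~\eqref{eq:subadd}, we obtain
\[
f(\OPT)\le\alpha f(I)+\Big(11+6\Lambda+\frac{8(k+1)}{\Lambda}\Big)g=\alpha f(I)+\big(11+14\sqrt{k+1}\big)g .
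\]
The mechanism returns a set of value $\max\{g,f(I)\}$. \qed
\end{proof}

\subsection{Truthfulness and Individual Rationality}

The input $(A,q)$ of the blackbox depends on the declarations only through the outcomes of offers. So Mechanism~\ref{mech:blackbox} is a clock auction, and Lemma~\ref{lem:truthful} applies. In particular, the blackbox needs no monotonicity property. Each $W_t$ is active when it is formed and receives no offer in phase $t+1$, and $I$ is active at the end. Hence every winner is paid at least its declared cost.

\subsection{Budget Feasibility}

The set $W_0$ costs $b$. Once $q_e$ is set in a phase, we have $p_e\le bq_e/(\tau+\nu)$. It is therefore enough to check that $q(Y)\le\tau+\nu$ for each of the three kinds of sets $Y$ that can be kept or returned. The deletions in Line~\ref{line:prune} only lower the total price.

If $Y=P_i$, then $q(Y)=f(P_i)/\Lambda<\tau+\nu$. If $Y=I$ and $f(I)<\tau$, then $q(Y)\le f(I)<\tau$.

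Finally, let $Y$ be the set built in Line~\ref{line:prefix}, and imagine that this process continues until it exhausts $I$. By submodularity and the greedy choice, the successive gains $f(e\mid X)-q_e$ are non-increasing. Their sum is $f(I)-q(I)\ge0$, so all their partial sums are non-negative. Thus $q(Y)\le f(Y)$. Since $Y$ is the shortest prefix of value at least $\tau$, we have $f(Y)<\tau+\nu$. This completes the proof of Theorem~\ref{thm:blackbox}.

\section{Mechanisms for Matroid Intersections}\label{sec:intersections}

We now construct the blackboxes. Our result for matroid intersections holds for a wider class of constraints. A {\em matroid $k$-parity constraint} is given by a matroid $\mathcal{M}$ and pairwise disjoint subsets $V(e)$ of its ground set, one for each $e\in E$ and each of size at most $k$. A set $S\subseteq E$ is independent if $V(S)=\bigcup_{e\in S}V(e)$ is independent in $\mathcal{M}$. To obtain the intersection of $k$ matroids, let $\mathcal{M}$ be their direct sum and let $V(e)$ consist of the $k$ copies of $e$. These constraints are $k$-systems; in particular, Lemma~\ref{lem:block} holds for them, as one can also see from Lemma~\ref{lem:exchange} below.

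\begin{theorem}\label{thm:main}
For non-negative submodular valuations there are deterministic, individually rational, truthful and budget feasible mechanisms with the following guarantees.
\begin{enumerate}
\item[(a)] On intersections of $k$ matroids, and on all matroid $k$-parity constraints, ratio $(\frac12+\varepsilon)k+O(\varepsilon^{-2})$ in time $n^{O(1/\varepsilon^2)}$, for every $\varepsilon\in(0,1]$. The hidden constants do not depend on $k$.
\item[(b)] On $k$-systems, ratio $k+16\sqrt{k+1}+15$ in polynomial time.
\end{enumerate}
\end{theorem}

\subsection{The blackbox}

The greedy algorithm loses a factor $k$ when a chosen element is the only obstacle to $k$ elements of about the same marginal value. We prevent this by allowing one element to be exchanged for many. An exchange must gain much more than it discards, so that the discarded value is negligible overall.

The algorithm has three parameters: integers $m\ge2$ and $\ell\ge1$, and a number $\eta\in[0,1)$. On input $(A,q)$ it maintains pairwise disjoint sets $U_1,\dots,U_m\subseteq A$ and independent sets $S_i\subseteq U_i$, all initially empty. The set $U_i$ consists of all elements that have ever been in $S_i$. Each of them carries a weight $\delta_e$, which is fixed when it is inserted.

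\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textsc{Swap-Greedy}$(m,\ell,\eta)$ on input $(A,q)$.

\smallskip
Consider an index $i$, a set $D\subseteq S_i$ with $|D|\le1$, and a sequence $e_1,\dots,e_h$ of distinct elements of $A\setminus(U_1\cup\dots\cup U_m)$ with $1\le h\le\ell$. Let $\gamma_j=f(e_j\mid U_i\cup\{e_1,\dots,e_{j-1}\})$. These data form a {\em move} if
\[
(S_i\setminus D)\cup\{e_1,\dots,e_h\}\in\cI,\qquad \gamma_j\ge q_{e_j}\ \text{for all }j,\qquad \delta(D)\le\eta\sum_{j=1}^h\gamma_j .
\]
The {\em level} of the move is $\min_j\gamma_j$.
\begin{enumerate}
\item While a move exists, perform one of the largest level: delete $D$ from $S_i$, add $e_1,\dots,e_h$ to both $S_i$ and $U_i$, and set $\delta_{e_j}=\gamma_j$.
\item Return $I=S_i$ for an index $i$ maximizing $f(U_i)$.
\end{enumerate}}}
\medskip

Every move uses a new element, so there are at most $n$ moves. Each can be found in time $m\,n^{O(\ell)}$ by enumeration.

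\subsection{Approximation}

The weights telescope, so $\delta(U_i)=f(U_i)$. Let $F=\max_if(U_i)$ at the end of the algorithm.

\begin{lemma}\label{lem:output}
The output satisfies $q(I)\le f(I)$ and $f(I)\ge(1-\eta)F$.
\end{lemma}
\begin{proof}
Let $I=S_i$, and list its elements in order of insertion. The predecessors of an element $e$ in $S_i$ are among its predecessors in $U_i$, so its marginal value in this list is at least $\delta_e$. Hence $f(I)\ge\delta(S_i)\ge q(I)$. Every move discards at most an $\eta$ fraction of the weight that it inserts. Thus $\delta(U_i\setminus S_i)\le\eta\,\delta(U_i)$, and $\delta(S_i)\ge(1-\eta)F$. \qed
\end{proof}

The following exchange lemma is implicit in~\cite{st25} and explicit in~\cite{fw}. We include the proof of~\cite{fw} in the case that we need. It rests on the theorem of Greene and Magnanti~\cite{gm}: if $X$ and $Y$ are bases of a matroid and $X_1,\dots,X_r$ is a partition of $X$, then there is a partition $Y_1,\dots,Y_r$ of $Y$ such that every $(X\setminus X_j)\cup Y_j$ is a base. Empty parts are allowed.

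\begin{lemma}\label{lem:exchange}
Let $S$ and $B$ be disjoint independent sets of a matroid $k$-parity constraint. There are sets $N_e\subseteq S$, for $e\in B$, such that:
\begin{enumerate}
\item[(i)] if $N_e=\emptyset$, then $S+e\in\cI$;
\item[(ii)] $(S-x)\cup\{e\in B:N_e=\{x\}\}\in\cI$ for every $x\in S$;
\item[(iii)] every $x\in S$ belongs to at most $k$ of the sets $N_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict $\mathcal{M}$ to $V(S)\cup V(B)$. Choose $C\subseteq V(B)$ and $C'\subseteq V(S)$ such that $V(S)\cup C$ and $V(B)\cup C'$ are bases. After contracting $C\cup C'$, the sets $V(S)\setminus C'$ and $V(B)\setminus C$ are disjoint bases. Apply the Greene--Magnanti theorem to the partition of the first into the sets $V(x)\setminus C'$, for $x\in S$. This gives a partition of $V(B)\setminus C$ into sets $Y_x$ such that $|Y_x|\le k$ and $V(S-x)\cup Y_x\cup C$ is independent in $\mathcal{M}$.

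Put $N_e=\{x\in S:Y_x\cap V(e)\ne\emptyset\}$. If $N_e=\emptyset$, then $V(e)\subseteq C$, which gives (i). If $N_e=\{x\}$, then $V(e)\subseteq Y_x\cup C$, which gives (ii). Property (iii) holds because $|Y_x|\le k$ and the sets $V(e)$ are disjoint. \qed
\end{proof}

The solution changes over time, and one application of this lemma to its final state would not be enough. We apply it separately for every threshold $\theta$, at the moment when the algorithm first passes below $\theta$.

\begin{lemma}\label{lem:union}
For every independent set $O\subseteq A$ and every index $i$, at the end of the algorithm,
\[
f(O\cup U_i)\le q(O)+\sum_{j=1}^mf(U_j)+\kappa f(U_i).
\]
Here $\kappa=k$ on any $k$-system. On a matroid $k$-parity constraint, with $\ell=m^2$ and $\eta=1/m$, we may take
\[
\kappa=\frac{k+m^2}{2}+\frac{k}{2m}.
\]
\end{lemma}
\begin{proof}
Order $O\setminus U_i$ arbitrarily. Let $u_e$ be the marginal value of $e$ with respect to the union of the final set $U_i$ and the predecessors of $e$ in this order. For $\theta>0$ let
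\[
B_\theta=\{e\in O\setminus U_i: u_e\ge\theta\text{ and }u_e\ge q_e\},\qquad n_j(\theta)=|\{x\in U_j:\delta_x\ge\theta\}| .
\]
The numbers $u_e$ sum to $f(O\cup U_i)-f(U_i)$, and those with $u_e<q_e$ contribute at most $q(O)$. By~\eqref{eq:layers},
\begin{equation}\label{eq:union}
f(O\cup U_i)\le f(U_i)+q(O)+\int_0^\infty|B_\theta|\,d\theta,\qquad \int_0^\infty n_j(\theta)\,d\theta=f(U_j).
\end{equation}

Fix $\theta>0$, and consider the first moment at which no move of level at least $\theta$ exists. All earlier moves had level at least $\theta$, so all elements inserted so far have weight at least $\theta$. Let $S$ be the set $S_i$ at this moment, and let $B$ consist of the elements of $B_\theta$ that have not yet been inserted anywhere. Then $S$ and $B$ are disjoint independent sets, and
\begin{equation}\label{eq:counts}
|S|\le n_i(\theta),\qquad |B_\theta|\le|B|+\sum_{j\ne i}n_j(\theta).
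\end{equation}

Take any elements $e_1,\dots,e_h$ of $B$, listed in the order chosen above, as a candidate sequence for index $i$ at this moment. Submodularity gives
\begin{equation}\label{eq:gamma}
\gamma_j\ge u_{e_j}\ge\max\{\theta,q_{e_j}\}\qquad\text{for all }j.
\end{equation}
In particular $S+e\notin\cI$ for every $e\in B$, since otherwise adding $e$ with $D=\emptyset$ would be a move of level at least $\theta$. On a $k$-system, Lemma~\ref{lem:block} now gives $|B|\le k\,n_i(\theta)$. Together with~\eqref{eq:union} and~\eqref{eq:counts}, this proves the claim with $\kappa=k$.

Now consider a matroid $k$-parity constraint, with $\ell=m^2$ and $\eta=1/m$. Take the sets $N_e$ from Lemma~\ref{lem:exchange}. By (i), none of them is empty. For $x\in S$ let $z_x$ be the number of $e\in B$ with $N_e=\{x\}$. By (iii), $z_x\le k$.

We claim that $z_x<m^2$ whenever $\delta_x\le m\theta$. Otherwise take $m^2$ of these elements and $D=\{x\}$. The exchange preserves independence by (ii). By~\eqref{eq:gamma}, it inserts weight at least $m^2\theta\ge\delta_x/\eta$, and it is a move of level at least $\theta$. This contradicts the choice of the moment.

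Every $e\in B$ either has $|N_e|\ge2$, or has $|N_e|=1$ and is counted by one $z_x$. Therefore
\[
2|B|\le\sum_{e\in B}|N_e|+\sum_{x\in S}z_x\le k|S|+m^2|S|+k\,n_i(m\theta)\le(k+m^2)\,n_i(\theta)+k\,n_i(m\theta).
\]
Since $\int_0^\infty n_i(m\theta)\,d\theta=f(U_i)/m$, the claim follows from~\eqref{eq:union} and~\eqref{eq:counts}. \qed
\end{proof}

\begin{lemma}\label{lem:alpha}
With $\kappa$ as in Lemma~\ref{lem:union}, \textsc{Swap-Greedy} is an $\alpha$-blackbox for
\[
\alpha=\frac{m\,(m+\kappa)}{(m-1)(1-\eta)} .
\]
\end{lemma}
\begin{proof}
Sum the inequality of Lemma~\ref{lem:union} over $i$ and apply~\eqref{eq:disjoint}. This gives
\[
(m-1)f(O)\le m\,q(O)+m(m+\kappa)F .
\]
Divide by $m-1$, use $m/(m-1)\le2$ for the coefficient of $q(O)$, and apply Lemma~\ref{lem:output}. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For part (a), take $m=\lceil6/\varepsilon\rceil$, $\ell=m^2$ and $\eta=1/m$. Lemma~\ref{lem:alpha} gives
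\[
\alpha=\Big(\frac{m}{m-1}\Big)^2\Big(\frac{m+1}{2m}\,k+m+\frac{m^2}{2}\Big).
\]
The coefficient of $k$ equals $\frac12+\frac{3m-1}{2(m-1)^2}$. For $m\ge3$ it is at most $\frac12+\frac3m$, and the remaining terms sum to at most $2m^2$. By Theorem~\ref{thm:blackbox}, Mechanism~\ref{mech:blackbox} with this blackbox has ratio at most
\[
\Big(\frac12+\frac{\varepsilon}{2}\Big)k+2m^2+14\sqrt{k+1}+11 .
\]
Since $14\sqrt{k+1}\le\frac{\varepsilon}{2}(k+1)+98/\varepsilon$, this is at most $(\frac12+\varepsilon)k+O(\varepsilon^{-2})$. The running time is $n^{O(m^2)}$.

For part (b), take $m=\lceil\sqrt{k}\rceil+1$, $\ell=1$ and $\eta=0$. Then
\[
\alpha=k+m+\frac{m}{m-1}+\frac{k}{m-1}\le k+2\sqrt{k}+4,
\]
and Theorem~\ref{thm:blackbox} gives the stated ratio. \qed

\section{Applications}

We close with three settings covered by these results.

\medskip
\noindent{\bf Hiring under Quotas.}
A company has a limit on the number of hires in each department, and the skills of the candidates overlap. This is a monotone submodular valuation on a partition matroid. Theorem~\ref{thm:greedy} gives ratio $6$ here, as it does on every matroid.

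\medskip
\noindent{\bf Spectrum and Scheduling.}
Each seller offers a service that occupies at most $k$ resources, such as channels or time slots, and no resource may be used twice. This is a matroid $k$-parity constraint. For $k=2$ the feasible sets are the matchings of a graph, and monotone valuations have ratio $7$. For large $k$, Theorem~\ref{thm:main} gives a ratio close to $k/2$, even when the submodular valuation is not monotone.

\medskip
\noindent{\bf Data Acquisition.}
A buyer purchases data records subject to quotas on each of $k$ attributes, which form $k$ partition matroids. Objectives that reward coverage and penalize redundancy, such as cut functions of similarity graphs, are submodular but not monotone. Theorem~\ref{thm:main} applies to them, and each seller only has to answer $O(\log n)$ price offers.

\end{document}
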